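\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Sq}{\mathsf{S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\artanh}{artanh}

\title{The square is the optimal relativistic rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirac operator in a rectangle with infinite mass boundary conditions. For every non-negative mass, we prove that its lowest positive eigenvalue increases strictly with the aspect ratio when the area or the perimeter is fixed. In particular the square is the unique minimiser under either constraint, as conjectured by Briet and Krej\v{c}i\v{r}\'ik. We obtain an explicit stability estimate, of optimal order near the square and uniform in the mass. It follows that the square cross-section gives the lowest threshold among rectangular relativistic waveguides. The method also shows that the square has the lowest fundamental tone among rectangular clamped plates of given area.
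\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and state of the art}
A relativistic particle confined to a planar region is described by the Dirac operator with the infinite mass boundary conditions of Berry and Mondragon~\cite{BM}. The basic question about this model is how the shape of the region determines the lowest positive energy, and whether the answers known for the Dirichlet Laplacian remain true for light particles. Borrelli, Briet, Krej\v{c}i\v{r}\'ik and Ourmi\`eres-Bonafos~\cite{BBKO} raised this question for waveguides. They solved the straight strip explicitly and found bound states in curved strips for large masses.

Once the straight strip is cut to a finite length, the variables no longer separate. Hence the following problem, trivial for the Dirichlet Laplacian, cannot be read off from a formula. Let $\lambda_1(a,b,m)$ be the lowest positive eigenvalue in the rectangle with sides $a$ and $b$, for a particle of mass $m\geq0$. Briet and Krej\v{c}i\v{r}\'ik~\cite{BK} conjectured that the square is optimal under both the area and the perimeter constraints:
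\begin{equation}\label{eq:conj}
\begin{aligned}
\lambda_1(a,a^{-1},m)&\geq\lambda_1(1,1,m) &&\text{for all } a>0,\\
\lambda_1(a,2-a,m)&\geq\lambda_1(1,1,m) &&\text{for all } a\in(0,2).
\end{aligned}
\end{equation}
They proved these inequalities for sufficiently elongated rectangles, and also for masses above a threshold which diverges as $a\to1$. Thus the rectangles close to the square were left open for every value of the mass. Antunes, Bento and Krej\v{c}i\v{r}\'ik~\cite{ABK} gave numerical evidence for the optimality of regular polygons, together with a new upper bound for rectangles. Vu~\cite{Vu} obtained partial results for right triangles.

Much work has also been devoted to the optimisation among general domains of given area. We mention the lower bound of~\cite{BFSV}, the variational formulations of~\cite{ABLO,DMS}, and the recent preprint of Ammari and Qiu~\cite{AQ} on the optimality of the disk. A comparison with the disk does not, however, order the rectangles among themselves. The classical tool for polygons is Steiner symmetrisation, and we know of no version of it for the present operator.

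In this paper we prove \eqref{eq:conj} for all rectangles and all masses. Both inequalities are consequences of a stronger statement: the eigenvalue is strictly increasing in the aspect ratio, at an explicit rate which does not depend on the mass. The proof is analytic and uses no computer calculation.

\subsection{Geometrical setting and standing hypotheses}
Throughout the paper, $a,b>0$ and $m\geq0$. We set
\[
\Omega_{a,b}:=\Big(-\frac a2,\frac a2\Big)\times\Big(-\frac b2,\frac b2\Big),\qquad I:=\Big(-\frac12,\frac12\Big),\qquad \Sq:=I\times I .
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and let $\nu$ be the outward unit normal. The Hamiltonian acts in $L^2(\Omega_{a,b},\C^2)$ as
\begin{equation}\label{eq:defD}
\begin{aligned}
\cD_{a,b}(m)\psi&:=-i\sigma\cdot\nabla\psi+m\sigma_3\psi,\\
\dom\cD_{a,b}(m)&:=\{\psi\in H^1(\Omega_{a,b},\C^2):\ -i\sigma_3\,\sigma\cdot\nu\,\psi=\psi\text{ on }\partial\Omega_{a,b}\}.
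\end{aligned}
\end{equation}
With $\mathbf n:=\nu_1+i\nu_2$, the boundary condition reads $\psi_2=i\mathbf n\psi_1$.

We rely on two known facts. First, $\cD_{a,b}(m)$ is self-adjoint, the rectangle being a convex polygon~\cite{LO}. Second, it is shown in~\cite{BK} that every $\psi\in\dom\cD_{a,b}(m)$ satisfies
\begin{equation}\label{eq:square}
\|\cD_{a,b}(m)\psi\|^2=\|\nabla\psi\|^2+m^2\|\psi\|^2+m\|\psi\|^2_{L^2(\partial\Omega_{a,b})}.
\end{equation}
The resolvent is compact. The spectrum is symmetric about zero, because the operator anticommutes with the charge conjugation $\fC\psi:=\sigma_1\overline\psi$. It is convenient to remove the rest mass and to work with
\[
\Lambda(a,b,m):=\lambda_1(a,b,m)^2-m^2 .
\]

\subsection{Main results}
A rectangle of area $\ell^2$ and aspect ratio $z\geq1$ has sides $\ell/\sqrt z$ and $\ell\sqrt z$. We measure its deviation from the square by
\[
c(z):=\frac{z+z^{-1}}2 .
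\]

\begin{thm}[Monotonicity in the aspect ratio]\label{thm:main}
For all $m\geq0$ and $\ell>0$, the function
\[
z\longmapsto c(z)^{-1/9}\,\Lambda\big(\ell/\sqrt z,\ell\sqrt z,m\big)
\]
is positive and non-decreasing on $[1,+\infty)$.
\end{thm}

\begin{corol}[Optimality of the square]\label{cor:square}
Let $m\geq0$. Among rectangles of a given area, and among rectangles of a given perimeter, $\lambda_1$ is a strictly increasing function of the aspect ratio. In particular, both inequalities in \eqref{eq:conj} hold, with equality only for $a=1$. Moreover, for all $a,b>0$,
\begin{equation}\label{eq:stab}
\Big(1+\frac{(a-b)^2}{2ab}\Big)^{1/9}\leq\frac{\Lambda(a,b,m)}{\Lambda(\sqrt{ab},\sqrt{ab},m)}\leq1+\frac{(a-b)^2}{2ab}.
\end{equation}
\end{corol}

The upper bound in \eqref{eq:stab} is elementary. It shows that the lower bound has the correct order near the square.

Let us describe the proof of Theorem~\ref{thm:main}. As in~\cite{BK}, we transplant the problem to the unit square, where a quarter turn exchanges the horizontal and the vertical energies. The ground state of a rectangle is then the sum of two components of opposite parity under this rotation. Stretching raises the energy of each component, while their interaction lowers the total. We estimate the interaction by the Cauchy--Schwarz inequality, after subtracting from each directional energy the threshold of a straight waveguide. This reduces the theorem to two estimates on the square: its ground state energy is not far above the sum of the two thresholds, and all states of one parity lie at least four times as far above that sum.

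\subsubsection{Rectangular waveguides}
Consider the three-dimensional Dirac operator $-i\boldsymbol\alpha\cdot\nabla+m\beta$ in the tube $\Omega_{a,b}\times\R$, defined on the $H^1$ spinors which satisfy the MIT bag condition $-i\beta\,\boldsymbol\alpha\cdot\nu\,\psi=\psi$.

\begin{corol}\label{cor:guide}
The spectrum of this operator is $\{\lambda\in\R:|\lambda|\geq\lambda_1(a,b,m)\}$. Hence, for every $m\geq0$, the square is the unique minimiser of the threshold among rectangular cross-sections of given area or of given perimeter.
\end{corol}

\subsubsection{Clamped plates}
The same difficulty arises in a classical problem. Let $\Gamma(a,b)$ be the lowest eigenvalue of $\Delta^2$ with form domain $H^2_0(\Omega_{a,b})$. Buoso and Freitas~\cite{BF} proved that, at fixed area, $\Gamma$ is minimised by a rectangle of aspect ratio at most $1.066459$. They left open whether this rectangle is the square.

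\begin{thm}[Clamped plates]\label{thm:plate}
The function $z\mapsto c(z^2)^{-1/14}\,\Gamma(1/\sqrt z,\sqrt z)$ is non-decreasing on $[1,+\infty)$. In particular, the square is the unique minimiser of $\Gamma$ among rectangles of given area.
\end{thm}

\begin{rem}
We have not tried to optimise the exponents $1/9$ and $1/14$. The proof uses the product structure of a planar rectangle. It does not cover triangles, general quadrilaterals or three-dimensional boxes.
\end{rem}

\subsection{Outline of the paper}
Section~\ref{sec:first} treats the transverse operator, reduces the problem to the unit square and lists its symmetries. The two estimates on the square are proved in Section~\ref{sec:estimates}. Section~\ref{sec:twolevel} contains an abstract inequality for quadratic forms exchanged by an involution. We combine these ingredients in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main} and its corollaries, and we deal with plates in Section~\ref{sec:plate}. Two elementary lemmata are proved in Appendix~\ref{sec:technical}.

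\section{First properties}\label{sec:first}

\subsection{The transverse operator}
Let $B$ be a Hermitian $2\times2$ matrix with eigenvalues $1$ and $-1$, and let $\mu\geq0$. In $L^2(I,\C^2)$, consider the quadratic form
\begin{equation}\label{eq:1D}
\|f'\|^2+\mu\big(|f(\tfrac12)|^2+|f(-\tfrac12)|^2\big),\qquad f\in H^1(I,\C^2),\quad Bf(\pm\tfrac12)=\pm f(\pm\tfrac12).
\end{equation}
Up to a dilation and a constant unitary matrix, this is the transverse form of the straight waveguide in~\cite{BBKO}. For $p\geq1$, let $\kappa_p(\mu)$ be the unique solution of
\begin{equation}\label{eq:kappa}
-\kappa\cot\kappa=\mu,\qquad\kappa\in\big[(p-\tfrac12)\pi,\,p\pi\big),
\end{equation}
and set
\[
\alpha(\mu):=\kappa_1(\mu)^2\in\Big[\frac{\pi^2}4,\pi^2\Big).
\]
In the notation of~\cite{BBKO}, $\alpha(\mu)=4E_1(\mu/2)$. The following lemma is proved in Appendix~\ref{sec:technical}.

\begin{lem}\label{lem:1D}
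The operator associated with \eqref{eq:1D} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its spectrum consists of the double eigenvalues $\kappa_p(\mu)^2$, $p\geq1$.
\item One has $\kappa_2(\mu)^2-\kappa_1(\mu)^2\geq2\pi^2$.
\item Its first eigenspace is $\{(e+dB)\xi:\xi\in\C^2\}$. Here $e$ and $d$ are non-zero real functions depending only on $\mu$, $e$ is even, $d$ is odd, and
\[
\|e\|^2+\|d\|^2=1,\qquad \|e\|^2-\|d\|^2\geq\frac2\pi .
\]
\end{enumerate}
\end{lem}

\subsection{Reduction to the unit square}
Set $B_1:=\sigma_2$ and $B_2:=-\sigma_1$. These matrices are Hermitian and unitary, and they anticommute. Rescaling the two variables maps $\dom\cD_{a,b}(m)$ onto
\[
\cQ:=\{\psi\in H^1(\Sq,\C^2):\ B_j\psi=\pm\psi\text{ on }\{x_j=\pm\tfrac12\},\ j=1,2\}.
\]
For $\psi\in\cQ$ and $j=1,2$, define
\[
K_j(\psi):=\|\partial_j\psi\|^2,\qquad T_j(\psi):=\int_{\partial\Sq\cap\{|x_j|=1/2\}}|\psi|^2 .
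\]
By \eqref{eq:square} and the min-max principle,
\begin{equation}\label{eq:var}
\Lambda(a,b,m)=\min_{\psi\in\cQ,\ \|\psi\|=1}\Big(\frac{K_1(\psi)}{a^2}+\frac{K_2(\psi)}{b^2}+\frac maT_1(\psi)+\frac mbT_2(\psi)\Big).
\end{equation}
Applying Lemma~\ref{lem:1D} on almost every horizontal or vertical segment, we get
\begin{equation}\label{eq:slice}
K_j(\psi)+\mu T_j(\psi)\geq\alpha(\mu)\|\psi\|^2,\qquad\psi\in\cQ,\quad\mu\geq0 .
\end{equation}
Hence $\Lambda$ is positive. By \eqref{eq:var}, it is non-decreasing in $m$, and it is continuous and decreasing in $a$ and $b$.

\subsection{Symmetries}\label{sec:sym}
The quarter turn acts on spinors by
\[
(V\psi)(x_1,x_2):=\begin{pmatrix}1&0\\0&i\end{pmatrix}\psi(x_2,-x_1).
\]
The operator $V$ is unitary, it preserves $\cQ$, and $V^4=1$. It exchanges $K_1$ with $K_2$ and $T_1$ with $T_2$. The antiunitary operator $\fC$ preserves $\cQ$ and each of these four forms. A direct computation gives
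\begin{equation}\label{eq:VC}
V\fC=i\,\fC V,\qquad V^2\fC=-\fC V^2 .
\end{equation}
Let $\cH_\pm:=\ker(V^2\mp1)$. These two subspaces reduce the form in \eqref{eq:var} and are exchanged by $\fC$. Therefore \emph{the minimum in \eqref{eq:var} is attained in $\cH_+$}. On this subspace $V$ is an involution.

\section{Two estimates on the square}\label{sec:estimates}
In this section we fix $\mu\geq0$ and write
\begin{equation}\label{eq:P}
P_j:=K_j+\mu T_j,\qquad P:=P_1+P_2,\qquad\delta(\mu):=\min\Big\{\alpha(\mu),\frac{\pi^2}3\Big\}.
\end{equation}

\subsection{Upper bound for the ground state}

\begin{prop}\label{prop:upper}
For every $\mu\geq0$, one has $\Lambda(1,1,2\mu)\leq2\alpha(\mu)+\delta(\mu)$.
\end{prop}

We compare the Dirac operator with a scalar Robin Laplacian, for which the variables do separate. The idea of eliminating the second component of the spinor in favour of a $\overline\partial$-Robin form comes from~\cite{ABLO}; see also~\cite{DMS}. Since our domain has corners, we prove the statement we need directly.

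\begin{lem}\label{lem:robin}
Let $k\in(0,\pi)$ and $m\geq0$ satisfy $2m\leq k\tan\frac k2-2k\cot\frac k2$. Then $\Lambda(1,1,m)\leq2k^2$.
\end{lem}

\begin{proof}
Assume, to the contrary, that $\Lambda(1,1,m)>2k^2$. Set $A:=k\tan\frac k2$. For $\zeta\in[0,2k^2]$, consider
\[
M_\zeta:=\cD_{1,1}(0)-\begin{pmatrix}\zeta/A&0\\0&A\end{pmatrix}=\cD_{1,1}(m_\zeta)-\lambda_\zeta,
\qquad m_\zeta:=\frac{A-\zeta/A}2,\quad\lambda_\zeta:=\frac{A+\zeta/A}2 .
\]
The hypothesis on $k$ gives $m_\zeta\geq m$. Hence $\lambda_\zeta^2-m_\zeta^2=\zeta<\Lambda(1,1,m_\zeta)$, so $M_\zeta$ is invertible for all $\zeta\in[0,2k^2]$.

Given $f\in L^2(\Sq)$, let $(u,v)^\top:=M_0^{-1}(f/A,0)^\top$ and set $Gf:=u$. The operator $G$ is compact in $L^2(\Sq)$. With $\partial_\pm:=\partial_1\pm i\partial_2$, we have
\[
-iA\,\partial_-v=f,\qquad\partial_+u=iAv\quad\text{in }\Sq,\qquad v=i\mathbf nu\quad\text{on }\partial\Sq .
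\]
An integration by parts yields, for every $\varphi\in H^1(\Sq)$,
\begin{equation}\label{eq:weak}
\fr(\varphi,u):=\int_\Sq\overline{\partial_+\varphi}\,\partial_+u+A\int_{\partial\Sq}\overline\varphi\,u=\int_\Sq\overline\varphi\,f .
\end{equation}
The form $\fr$ is Hermitian and non-negative, so $G$ is self-adjoint and non-negative.

Now take $\varphi(x):=\cos(kx_1)\cos(kx_2)$. It solves $-\Delta\varphi=2k^2\varphi$ with $\partial_\nu\varphi+A\varphi=0$, and $|\partial_+\varphi|=|\nabla\varphi|$ because it is real. Thus $\fr(\varphi,\varphi)=2k^2\|\varphi\|^2$. By \eqref{eq:weak} and the Cauchy--Schwarz inequality,
\[
\|\varphi\|^4=|\fr(\varphi,G\varphi)|^2\leq\fr(\varphi,\varphi)\,\fr(G\varphi,G\varphi)=2k^2\|\varphi\|^2\langle G\varphi,\varphi\rangle .
\]
Consequently $Gf=f/\zeta$ for some $f\neq0$ and some $\zeta\in(0,2k^2]$. The corresponding spinor $(u,v)^\top$ is non-zero and satisfies
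\[
M_\zeta(u,v)^\top=\big((f-\zeta u)/A,\,0\big)^\top=0 .
\]
This contradicts the invertibility of $M_\zeta$.
\end{proof}

The next lemma is proved in Appendix~\ref{sec:technical}.

\begin{lem}\label{lem:trig}
Let $\kappa\in[\frac\pi2,\pi)$ and define $k>0$ by $2k^2=2\kappa^2+\min\{\kappa^2,\frac{\pi^2}3\}$. If $k<\pi$, then
\[
k\tan\frac k2-2k\cot\frac k2\geq-4\kappa\cot\kappa .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Define $k>0$ by $2k^2=2\alpha(\mu)+\delta(\mu)$. If $k\geq\pi$, it suffices to test \eqref{eq:var} with $(\cos\pi x_1\cos\pi x_2,0)^\top$, which gives $\Lambda(1,1,2\mu)\leq2\pi^2$. If $k<\pi$, apply Lemma~\ref{lem:trig} with $\kappa=\kappa_1(\mu)$. By \eqref{eq:kappa}, the hypothesis of Lemma~\ref{lem:robin} holds with $m=2\mu$, and the claim follows.
\end{proof}

\subsection{Lower bound in one symmetry class}

\begin{prop}\label{prop:lower}
For every $\mu\geq0$ there exists $\varsigma\in\{-1,1\}$ such that
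\[
P(w)\geq\Big(2\alpha(\mu)+\frac{4\pi^2}3\Big)\|w\|^2\qquad\text{for all }w\in\cQ\text{ with }Vw=-\varsigma w .
\]
\end{prop}

We truncate each transverse operator after its first eigenvalue, in the spirit of Bazley and Fox~\cite{BaF}. What remains is the sum of two orthogonal projections, whose spectrum is determined by the angles between their ranges (cf.~\cite{Hal}). These angles can be computed exactly.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We proceed in three steps.

\textbf{Step 1.} With $e$ and $d$ from Lemma~\ref{lem:1D}, define $J_1,J_2:L^2(I,\C^2)\to L^2(\Sq,\C^2)$ by
\[
(J_1f)(x):=\big(e(x_1)+d(x_1)B_1\big)f(x_2),\qquad(J_2f)(x):=\big(e(x_2)+d(x_2)B_2\big)f(x_1).
\]
These are isometries, and $\Pi_j:=J_jJ_j^*$ projects onto the first transverse eigenspace in the variable $x_j$. By Lemma~\ref{lem:1D}\,(ii),
\begin{equation}\label{eq:trunc}
P(\psi)\geq2\alpha(\mu)\|\psi\|^2+2\pi^2\big\langle\psi,(2-\Pi_1-\Pi_2)\psi\big\rangle,\qquad\psi\in\cQ .
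\end{equation}

\textbf{Step 2.} We compute the singular values of $N:=J_1^*J_2$, which acts as
\[
(Nf)(x_2)=\int_I\big(e(x_1)+d(x_1)B_1\big)\big(e(x_2)+d(x_2)B_2\big)f(x_1)\,dx_1 .
\]
It vanishes on functions whose components are orthogonal to $e$ and $d$. Set $p:=\|e\|$ and $r:=\|d\|$. Since $B_1B_2B_1=-B_2$, we have for $\xi,\eta\in\C^2$
\[
N\Big(\frac ep\,\xi+\frac dr\,B_1\eta\Big)=p\,(e+dB_2)\xi+r\,(e-dB_2)\eta
=\frac ep\,(p^2\xi+pr\eta)+\frac dr\,B_2(pr\xi-r^2\eta).
\]
Both maps $(\xi,\eta)\mapsto\frac ep\xi+\frac drB_j\eta$ are isometric. Hence the non-zero singular values of $N$ are those of the matrix
\[
\begin{pmatrix}p^2&pr\\pr&-r^2\end{pmatrix},
\]
each counted twice. With $\omega:=p^2-r^2$, this symmetric matrix has trace $\omega$ and determinant $-\frac12(1-\omega^2)$. Its singular values are
\[
s_\pm=\tfrac12\big(\sqrt{2-\omega^2}\pm\omega\big).
\]
As $\omega\geq\frac2\pi>\frac58$, we get $s_-<\frac1{16}(\sqrt{103}-5)<\frac13$.

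Let $J(f,g):=J_1f+J_2g$. Then
\[
JJ^*=\Pi_1+\Pi_2,\qquad J^*J=\begin{pmatrix}1&N\\N^*&1\end{pmatrix}.
\]
These operators have the same non-zero spectrum, multiplicities included. Apart from the double eigenvalue $1+s_+$, the spectrum of $\Pi_1+\Pi_2$ thus lies in $[0,\frac43]$. By \eqref{eq:trunc}, the inequality
\begin{equation}\label{eq:codim}
P(\psi)\geq\Big(2\alpha(\mu)+\frac{4\pi^2}3\Big)\|\psi\|^2
\end{equation}
holds for all $\psi\in\cQ$ orthogonal to a certain two-dimensional space.

\textbf{Step 3.} Suppose that \eqref{eq:codim} fails for two spinors $w_\pm\in\cQ$ with $Vw_\pm=\pm w_\pm$. Then it also fails for $\fC w_+$, and $V\fC w_+=i\,\fC w_+$ by \eqref{eq:VC}. These three spinors belong to distinct eigenspaces of $V$. They are therefore orthogonal both in $L^2$ and for the $V$-invariant form $P$. So \eqref{eq:codim} fails for every non-zero element of a three-dimensional space, which contradicts Step~2.
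\end{proof}

\section{A two-level inequality}\label{sec:twolevel}
The result of this section is abstract. Let $\cQ_0$ be a subspace of a Hilbert space, and let $U$ be a unitary operator with $U^2=1$ and $U\cQ_0=\cQ_0$. Let $P_1,P_2,R$ be quadratic forms on $\cQ_0$ and let $\alpha>0$. We assume that, for all $\psi\in\cQ_0$,
\begin{equation}\label{eq:abstract}
P_2(\psi)=P_1(U\psi),\qquad P_1(\psi)\geq\alpha\|\psi\|^2,\qquad R(U\psi)=R(\psi)\geq0 .
\end{equation}
The same letters denote the associated sesquilinear forms. Given $z>1$, set
\[
P:=P_1+P_2,\qquad q:=zP_1+z^{-1}P_2+R,\qquad c:=c(z),\qquad\tau=\tau(z):=\frac{z^2-1}{z^2+1}.
\]

\begin{prop}\label{prop:twolevel}
Suppose that the minimum $E$ of $q$ on the unit sphere of $\cQ_0$ is attained at $\psi$. Assume that there is $\delta\in[0,\alpha]$ such that
\begin{enumerate}[label=(\Alph*)]
\item\label{itm:A} $E\leq c\,(2\alpha+\delta)$,
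\item\label{itm:B} $P(w)\geq(2\alpha+4\delta)\|w\|^2$ for all $w\in\cQ_0$ with $Uw=-w$.
\end{enumerate}
Then
\begin{equation}\label{eq:twolevel}
zP_1(\psi)-z^{-1}P_2(\psi)\geq\tau\Big(\frac E9+\frac53R(\psi)\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $\psi=\varphi+w$ with $U\varphi=\varphi$ and $Uw=-w$. The two terms are orthogonal for the scalar product and for the $U$-invariant forms $P$ and $R$. By \eqref{eq:abstract},
\[
P_1(\varphi)=P_2(\varphi),\qquad P_1(w)=P_2(w),\qquad P_2(\varphi,w)=-P_1(\varphi,w).
\]
Introduce
\[
\xi:=P(\varphi)-2\alpha\|\varphi\|^2,\qquad\eta:=P(w)-2\alpha\|w\|^2,\qquad X:=-2\,\Re P_1(\varphi,w).
\]
Then $\xi,\eta\geq0$ and $P_1(\psi)-P_2(\psi)=-2X$. The Cauchy--Schwarz inequality for the non-negative form $P_1-\alpha\|\cdot\|^2$ gives
\begin{equation}\label{eq:CS}
X^2\leq\xi\eta .
\end{equation}
Since $q=cP+c\tau(P_1-P_2)+R$, we also have
\begin{equation}\label{eq:Theta}
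E=c\,(2\alpha+\Theta)+R(\psi),\qquad\text{where}\quad\Theta:=\xi+\eta-2\tau X .
\end{equation}

\textbf{Step 1.} The Euler--Lagrange equation in the direction $w$ is $\Re\,q(\psi,w)=E\|w\|^2$, that is,
\[
cP(w)+R(w)-c\tau X=E\|w\|^2 .
\]
Using $R(w)\geq0$, then \ref{itm:A} and \ref{itm:B}, we obtain
\begin{equation}\label{eq:EL}
\tau X\geq\eta-\delta\|w\|^2\geq\tfrac34\,\eta .
\end{equation}

\textbf{Step 2.} We claim that
\begin{equation}\label{eq:Xbound}
(1-\tau^2)X\leq\tfrac43\,\tau\,\Theta .
\end{equation}
If $\eta=0$, then $X=0$ by \eqref{eq:CS} and $\Theta=\xi\geq0$, so the claim holds. If $\eta>0$, then \eqref{eq:CS} and \eqref{eq:EL} give
\[
\Theta\geq\frac{X^2}\eta+\eta-2\tau X=\frac{(1-\tau^2)X^2+(\tau X-\eta)^2}\eta\geq(1-\tau^2)X\cdot\frac3{4\tau}.
\]

\textbf{Step 3.} As $P(\psi)=2\alpha+\Theta+2\tau X$, it follows from \eqref{eq:Xbound} that
\begin{align*}
zP_1(\psi)-z^{-1}P_2(\psi)&=c\tau P(\psi)-2cX=c\tau(2\alpha+\Theta)-2c(1-\tau^2)X\\
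&\geq c\tau\Big(2\alpha-\frac53\Theta\Big)=\tau\Big(\frac{16}3c\alpha-\frac53E+\frac53R(\psi)\Big).
\end{align*}
The last equality uses \eqref{eq:Theta}. Finally, \ref{itm:A} and $\delta\leq\alpha$ give $c\alpha\geq E/3$. Since $\frac{16}9-\frac53=\frac19$, this proves \eqref{eq:twolevel}.
\end{proof}

The following observation turns \eqref{eq:twolevel} into a monotonicity statement. It does not require the eigenvalue to be differentiable.

\begin{lem}\label{lem:dini}
Let $(q_z)_{z\geq1}$ be quadratic forms with a common domain, such that $z\mapsto q_z(\psi)$ is differentiable for each $\psi$, with derivative $\dot q_z(\psi)$. Assume that $E(z):=\min_{\|\psi\|=1}q_z(\psi)$ is positive and continuous. Let $\gamma>0$, and suppose that for each $z>1$ some minimiser $\psi$ satisfies
\[
z\,\dot q_z(\psi)\geq\gamma\,\tau(z)E(z).
\]
Then $c(z)^{-\gamma}E(z)$ is non-decreasing on $[1,+\infty)$.
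\end{lem}

\begin{proof}
As $h\downarrow0$, we have $E(z-h)\leq q_{z-h}(\psi)=E(z)-h\,\dot q_z(\psi)+o(h)$. Moreover $zc'(z)/c(z)=\tau(z)$. Hence the lower left Dini derivative of the continuous function $\log E-\gamma\log c$ is non-negative at every $z>1$. Such a function is non-decreasing.
\end{proof}

\section{Monotonicity in the aspect ratio}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:var}, $\Lambda(\ell a,\ell b,m)=\ell^{-2}\Lambda(a,b,\ell m)$. As the mass is arbitrary, we may take $\ell=1$. Then $E(z):=\Lambda(1/\sqrt z,\sqrt z,m)$ is the minimum, on the unit sphere of $\cQ$, of
\[
q_z:=zK_1+z^{-1}K_2+m\big(z^{1/2}T_1+z^{-1/2}T_2\big).
\]
Fix $z>1$. By Section~\ref{sec:sym}, there is a minimiser $\psi\in\cH_+$. In view of Lemma~\ref{lem:dini}, it suffices to prove that
\begin{equation}\label{eq:goal}
z\,\dot q_z(\psi)=zK_1(\psi)-z^{-1}K_2(\psi)+\frac m2\big(z^{1/2}T_1(\psi)-z^{-1/2}T_2(\psi)\big)\geq\frac{\tau(z)}9E(z).
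\end{equation}

\textbf{Step 1: the case $1<z\leq3$.} The bulk and boundary terms of $q_z$ scale differently. To put $q_z$ in the form required in Section~\ref{sec:twolevel}, we introduce the reduced mass
\[
\mu:=\frac m{z^{1/2}+z^{-1/2}},
\]
which satisfies $mz^{\pm1/2}=\mu(z^{\pm1}+1)$. With $P_j$ as in \eqref{eq:P} and $R:=\mu(T_1+T_2)$, we have at the fixed value of $z$
\begin{equation}\label{eq:split}
\begin{aligned}
q_z&=zP_1+z^{-1}P_2+R,\\
z\,\dot q_z&=zP_1-z^{-1}P_2-\frac\mu2\big((z-1)T_1+(1-z^{-1})T_2\big)\ \geq\ zP_1-z^{-1}P_2-\frac{z-1}2R .
\end{aligned}
\end{equation}

We apply Proposition~\ref{prop:twolevel} with
\[
\cQ_0:=\cQ\cap\cH_+,\qquad U:=\varsigma V|_{\cH_+},\qquad\alpha:=\alpha(\mu),\qquad\delta:=\delta(\mu),
\]
where $\varsigma$ is given by Proposition~\ref{prop:lower}. The conditions \eqref{eq:abstract} follow from \eqref{eq:slice} and Section~\ref{sec:sym}. Hypothesis~\ref{itm:B} follows from Proposition~\ref{prop:lower}, because $4\delta\leq4\pi^2/3$.

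To check \ref{itm:A}, note that $P+R$ is the form in \eqref{eq:var} for the unit square and the mass $2\mu$. It is invariant under $V$, so it has a normalised minimiser $\chi\in\cQ$ which is an eigenvector of $V$. Then $P_1(\chi)=P_2(\chi)$, and Proposition~\ref{prop:upper} gives
\[
E(z)\leq q_z(\chi)=c(z)P(\chi)+R(\chi)\leq c(z)\,\Lambda(1,1,2\mu)\leq c(z)(2\alpha+\delta).
\]

Combining \eqref{eq:twolevel} with \eqref{eq:split}, we get
\[
z\,\dot q_z(\psi)\geq\frac{\tau(z)}9E(z)+(z-1)\Big(\frac{5(z+1)}{3(z^2+1)}-\frac12\Big)R(\psi).
\]
The last term is non-negative, since $10(z+1)\geq3(z^2+1)$ on $[1,3]$. This proves \eqref{eq:goal}.

\textbf{Step 2: the case $z\geq3$.} Write $E(z)=N_1+N_2+N_3$, where
\[
N_1:=zK_1(\psi),\qquad N_2:=mz^{1/2}T_1(\psi),\qquad N_3:=z^{-1}K_2(\psi)+mz^{-1/2}T_2(\psi).
\]
By \eqref{eq:slice}, $N_1\geq z\pi^2/4$ and $N_1+N_2\geq z\,\alpha(mz^{-1/2})$.

Let $f$ be a ground state of \eqref{eq:1D} for $B=B_1$ and the parameter $mz^{-1/2}$. The spinor $f(x_1)\cos(\pi x_2)$ belongs to $\cQ$, so $E(z)\leq z\,\alpha(mz^{-1/2})+\pi^2/z$. It follows that $N_3\leq\pi^2/z\leq\frac49N_1$. Therefore
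\[
z\,\dot q_z(\psi)\geq N_1+\frac12N_2-N_3\geq\frac59N_1+\frac12N_2\geq\frac5{13}\Big(\frac{13}9N_1+N_2\Big)\geq\frac5{13}E(z).
\]
As $\tau(z)<1$, this implies \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:square}]
The function $c$ is strictly increasing on $[1,+\infty)$, and $c(b/a)=1+\frac{(a-b)^2}{2ab}$. So Theorem~\ref{thm:main} gives the strict monotonicity at fixed area, as well as the lower bound in \eqref{eq:stab}.

At fixed perimeter, the area $\ell^2$ decreases as $z$ increases. Since $\Lambda(\ell/\sqrt z,\ell\sqrt z,m)$ is strictly increasing in $z$ and decreasing in $\ell$, the strict monotonicity holds in this case too.

For the upper bound in \eqref{eq:stab} we may assume that $ab=1$. Let $\chi$ be a normalised minimiser of $q_1$ which is an eigenvector of $V$. Then $K_1(\chi)=K_2(\chi)$ and $T_1(\chi)=T_2(\chi)$, whence
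\[
E(z)\leq q_z(\chi)=c(z)\,(K_1+K_2)(\chi)+m\,c(\sqrt z)\,(T_1+T_2)(\chi)\leq c(z)E(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:guide}]
All choices of $4\times4$ Dirac matrices are unitarily equivalent. We take $\boldsymbol\alpha=(\sigma_3\otimes\sigma_1,\,\sigma_3\otimes\sigma_2,\,\sigma_1\otimes1)$ and $\beta=\sigma_3\otimes\sigma_3$. The MIT bag condition is then the boundary condition of \eqref{eq:defD} for each of the two $\C^2$-blocks. After a Fourier transform in $x_3$, the operator becomes the direct integral over $k\in\R$ of
\[
\begin{pmatrix}\cD_{a,b}(m)&k\\k&-\cD_{a,b}(m)\end{pmatrix}.
\]
The eigenvalues of this fibre are $\pm\sqrt{\lambda^2+k^2}$ with $\lambda\in\Sp(\cD_{a,b}(m))$. This determines the spectrum, and the second claim follows from Corollary~\ref{cor:square}.
\end{proof}

\section{Clamped plates}\label{sec:plate}

\begin{proof}[Proof of Theorem \ref{thm:plate}]
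For $u\in H^2_0(\Sq)$, set $P_j(u):=\|\partial_j^2u\|^2$ and $R(u):=2\|\partial_1\partial_2u\|^2$. We use $y:=z^2$ as the parameter. Then $E(y):=\Gamma(1/\sqrt z,\sqrt z)$ is the minimum on the unit sphere of
\[
q_y(u):=\big\|(z\partial_1^2+z^{-1}\partial_2^2)u\big\|^2=yP_1(u)+y^{-1}P_2(u)+R(u).
\]
It is positive and continuous. By Lemma~\ref{lem:dini}, it suffices to show that a minimiser $u$ satisfies
\begin{equation}\label{eq:goalplate}
yP_1(u)-y^{-1}P_2(u)\geq\frac{\tau(y)}{14}E(y),\qquad y>1 .
\end{equation}

The lowest eigenvalue of a clamped beam of unit length is $\theta^4$, where $\theta$ is the first positive root of $\cos\theta\cosh\theta=1$. Since $\theta>3\pi/2$, we have $P_j\geq\alpha\|\cdot\|^2$ with $\alpha:=493$. The function $g(t):=(\frac14-t^2)^2$ satisfies $\|g''\|^2=504\|g\|^2$ and $\|g'\|^2=12\|g\|^2$ on $I$. Testing with $g(x_1)g(x_2)$ gives
\begin{equation}\label{eq:plateupper}
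E(y)\leq1008\,c(y)+288\leq c(y)(2\alpha+\delta),\qquad\delta:=310 .
\end{equation}

Suppose first that $y\geq\frac32$. The first bound in \eqref{eq:plateupper} gives $E(y)\leq920y$. Hence
\[
yP_1(u)-y^{-1}P_2(u)\geq2yP_1(u)-E(y)\geq66y\geq\frac{E(y)}{14},
\]
which implies \eqref{eq:goalplate}.

Now let $1<y\leq\frac32$, so that $E(y)\leq1380$. A function which is odd under $x\mapsto-x$ is orthogonal to $\cos\pi x_1\cos\pi x_2$. Expanding it in Dirichlet eigenfunctions, we see that its Rayleigh quotient is at least $\pi^4(z+4/z)^2\geq16\pi^4>1380$. Thus $u$ is even.

Let $\cQ_0$ be the space of even functions in $H^2_0(\Sq)$ and let $U$ be the quarter turn. Then \eqref{eq:abstract} holds. If $w\in\cQ_0$ and $Uw=-w$, then $w$ is orthogonal to the Dirichlet eigenfunctions of $\Sq$ with eigenvalues $2\pi^2$ and $5\pi^2$. Therefore
\[
P_1(w)+P_2(w)\geq\tfrac12\|\Delta w\|^2\geq32\pi^4\|w\|^2\geq(2\alpha+4\delta)\|w\|^2 .
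\]
This is hypothesis~\ref{itm:B} of Proposition~\ref{prop:twolevel}, and \eqref{eq:plateupper} is hypothesis~\ref{itm:A}. Now \eqref{eq:goalplate} follows from \eqref{eq:twolevel}.
\end{proof}

\appendix
\section{Proof of some technical results}\label{sec:technical}

\begin{proof}[Proof of Lemma \ref{lem:1D}]
Decompose $f=f_++f_-$ along the eigenvectors of $B$. The boundary condition means that $f_+(-\frac12)=0$ and $f_-(\frac12)=0$. So \eqref{eq:1D} is the direct sum of two scalar forms, which are mirror images of each other. Each has a Dirichlet condition at one end and a Robin condition with parameter $\mu$ at the other. The eigenfunctions are $\sin(\kappa(\frac12\pm x))$ with $\kappa\cos\kappa+\mu\sin\kappa=0$. This proves (i).

Differentiating \eqref{eq:kappa}, we find
\[
\frac{d\kappa_p^2}{d\mu}=\frac{2\kappa_p^2}{\kappa_p^2+\mu+\mu^2}.
\]
The right-hand side is a non-decreasing function of $\kappa_p$. Hence $\kappa_2^2-\kappa_1^2$ is non-decreasing in $\mu$. It equals $2\pi^2$ at $\mu=0$, which proves (ii).

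Let $\kappa:=\kappa_1(\mu)$ and let $\phi$ be the normalised positive multiple of $\sin(\kappa(\frac12+x))$. Let $e$ and $d$ be its even and odd parts. Both are non-zero because $0<\kappa<\pi$, and the first eigenspace has the stated form. With $S:=\kappa^{-1}\sin\kappa$, we have
\[
\omega:=\|e\|^2-\|d\|^2=\int_I\phi(x)\phi(-x)\,dx=\frac{S-\cos\kappa}{1-S\cos\kappa}.
\]
Thus $\artanh\omega=\artanh S-\artanh(\cos\kappa)$. For $\kappa\in[\frac\pi2,\pi)$ we have $1-S^2\geq1-4/\pi^2>\frac12$. Moreover $|S'|\leq\frac12$, since $S=\int_0^1\cos(\kappa t)\,dt$. It follows that
\[
\frac d{d\kappa}\artanh\omega=\frac{S'}{1-S^2}+\frac1{\sin\kappa}>0 .
\]
As $\omega=2/\pi$ at $\kappa=\pi/2$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trig}]
Set $X:=k^2/\pi^2$ and $Y:=\kappa^2/\pi^2$, so that $\frac14\leq Y<X<1$ and $X<2Y$. In the sums below, $n$ runs over positive integers. The partial fraction expansions of the tangent and the cotangent read
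\[
k\tan\frac k2=\sum_{n\text{ odd}}\frac{4X}{n^2-X},\qquad
k\cot\frac k2=2-\sum_{n\text{ even}}\frac{4X}{n^2-X},\qquad
\kappa\cot\kappa=1-\sum_{n}\frac{2Y}{n^2-Y}.
\]
Hence the claim is equivalent to $\Sigma:=\sum_nt_n\geq0$, where
\[
t_n:=\frac X{n^2-X}-\frac{2Y}{n^2-Y}\quad(n\text{ odd}),\qquad
t_n:=\frac{2X}{n^2-X}-\frac{2Y}{n^2-Y}\quad(n\text{ even}).
\]
For even $n$ we have $t_n\geq2(X-Y)/n^2$, and for odd $n\geq3$ we have $t_n\geq-(2Y-X)/(n^2-1)$. Since $\sum_{n\text{ even}}n^{-2}=\pi^2/24$ and $\sum_{n\geq3\text{ odd}}(n^2-1)^{-1}=1/4$, we obtain
\begin{equation}\label{eq:Sigma}
\Sigma\geq t_1+\frac{\pi^2}{12}(X-Y)-\frac{2Y-X}4 .
\end{equation}

\textbf{Case 1: $\frac14\leq Y\leq\frac13$.} Here $X=\frac32Y$, and
\[
\frac{t_1}Y=-\frac{1-3Y}{(2-3Y)(1-Y)}\geq-\frac4{15}.
\]
Indeed, the last inequality is equivalent to $12Y^2+25Y\geq7$, which holds for $Y\geq\frac14$. By \eqref{eq:Sigma},
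\[
\frac\Sigma Y\geq-\frac4{15}+\frac{\pi^2}{24}-\frac18=\frac{5\pi^2-47}{120}>0 .
\]

\textbf{Case 2: $Y\geq\frac13$.} Here $X=Y+\frac16$. Set $x:=1-X\in(0,\frac12]$ and
\[
h(x):=\frac1x-\frac2{x+\frac16}.
\]
Then $t_1=1+h(x)$ and $2Y-X=\frac23-x$, so \eqref{eq:Sigma} becomes
\[
\Sigma\geq\frac56+\frac{\pi^2}{72}+\frac x4+h(x)>0.97+\frac x4+h(x).
\]
The function $h$ decreases on $(0,x_0]$ and increases on $[x_0,+\infty)$, where $x_0:=\frac16(1+\sqrt2)>\frac3{10}$. Its minimum is $h(x_0)=-6(\sqrt2-1)^2>-1.03$. If $x\leq\frac3{10}$, then $h(x)\geq h(\frac3{10})=-\frac{20}{21}>-0.96$. If $x\geq\frac3{10}$, then $\frac x4+h(x)>0.075-1.03>-0.96$. In both cases $\Sigma>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AQ} H.~Ammari and J.~Qiu, \emph{On the Dirac Faber--Krahn conjecture}, preprint (2026), arXiv:2610.08665.

\bibitem{ABLO} P.~R.~S.~Antunes, R.~D.~Benguria, V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, \emph{A variational formulation for Dirac operators in bounded domains. Applications to spectral geometric inequalities}, Comm. Math. Phys. \textbf{386} (2021), 781--818.

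\bibitem{ABK} P.~R.~S.~Antunes, F.~Bento and D.~Krej\v{c}i\v{r}\'ik, \emph{Numerical optimisation of Dirac eigenvalues}, J. Phys. A \textbf{57} (2024).

\bibitem{BaF} N.~W.~Bazley and D.~W.~Fox, \emph{Truncations in the method of intermediate problems for lower bounds to eigenvalues}, J. Res. Nat. Bur. Standards \textbf{65B} (1961), 105--111.

\bibitem{BFSV} R.~D.~Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch, \emph{Spectral gaps of Dirac operators describing graphene quantum dots}, Math. Phys. Anal. Geom. \textbf{20} (2017), 11.

\bibitem{BM} M.~V.~Berry and R.~J.~Mondragon, \emph{Neutrino billiards: time-reversal symmetry-breaking without magnetic fields}, Proc. Roy. Soc. London Ser. A \textbf{412} (1987), 53--74.

\bibitem{BBKO} W.~Borrelli, Ph.~Briet, D.~Krej\v{c}i\v{r}\'ik and T.~Ourmi\`eres-Bonafos, \emph{Spectral properties of relativistic quantum waveguides}, Ann. Henri Poincar\'e \textbf{23} (2022), 4069--4114; arXiv:2101.04009.

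\bibitem{BK} Ph.~Briet and D.~Krej\v{c}i\v{r}\'ik, \emph{Spectral optimization of Dirac rectangles}, J. Math. Phys. \textbf{63} (2022), 013502.

\bibitem{BF} D.~Buoso and P.~Freitas, \emph{Extremal eigenvalues of the Dirichlet biharmonic operator on rectangles}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1109--1120.

\bibitem{DMS} J.~Duran, A.~Mas and T.~Sanz-Perela, \emph{A connection between quantum dot Dirac operators and $\overline\partial$-Robin Laplacians in the context of shape optimization problems}, arXiv version (2025).

\bibitem{Hal} P.~R.~Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. \textbf{144} (1969), 381--389.

\bibitem{LO} L.~Le Treust and T.~Ourmi\`eres-Bonafos, \emph{Self-adjointness of Dirac operators with infinite mass boundary conditions in sectors}, Ann. Henri Poincar\'e \textbf{19} (2018), 1465--1487.

\bibitem{Vu} T.~Vu, \emph{Spectral inequality for Dirac right triangles}, J. Math. Phys. \textbf{64} (2023).

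\end{thebibliography}

\end{document}
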